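\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\coker}{coker}
\newcommand{\detpm}{\operatorname{det}_{\pm}}
\newcommand{\Sdet}{S\langle \det \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{The higher chromatic image of J via the canonical lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Westerland's theorem on the homotopy groups of the $K(n)$-local sphere indexed by powers of the determinant sphere. His cyclic subgroups are detected by evaluating at the canonical lift of the Honda formal group. No Eilenberg-MacLane spaces, Snaith theorem or higher orientations are needed. The argument also shows that these subgroups are direct summands at every height, and that for large primes the remaining term in his exact sequence is zero.
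\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and $g$ a topological generator of $\Z_p^\times$. The $p$-primary image of $J$, computed by Adams \cite{adams}, can be read off from the fibre sequence
$$L_{K(1)}S^0 \longrightarrow K^\wedge_p \xrightarrow{\ \psi^g-1\ } K^\wedge_p .$$
The operation $\psi^g$ multiplies $\pi_{2i}K^\wedge_p=\Z_p$ by $g^i$. If $i=(p-1)p^km$ with $p\nmid m$, then $g^i-1$ is a unit multiple of $p^{k+1}$, and so $[S^{2i},L_{K(1)}S^1]\cong\Z/p^{k+1}$.

Westerland \cite{wes} found the same pattern at every height $n\geq 1$, with the determinant sphere $\Sdet$ in place of $S^2$. We will reprove his theorem in a sharper form. Throughout, $p$ is odd, $S:=L_{K(n)}S^0$, $S^1:=\Sigma S$, and $\otimes$ is the $K(n)$-local smash product.

\begin{thm}\label{main}
Let $\ell=p^km$ be an integer, with $p\nmid m$.
\begin{enumerate}
\item The group $[\Sdet^{\otimes\ell(p-1)},S^1]$ has a direct summand isomorphic to $\Z/p^{k+1}$.
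\item If $n^2<2p-2$, this summand is the whole group, and $\pi_{-1}S$ is torsion-free.
\end{enumerate}
\end{thm}

The two parts are proved as Theorem \ref{summand} and Corollary \ref{final}. Theorem 1.1 of \cite{wes} asserts that there is a subgroup $\Z/p^{k+1}$ and, when $n^2<2p-3$, an exact sequence
\begin{equation}\label{wes_seq}
0\to\Z/p^{k+1}\to[\Sdet^{\otimes\ell(p-1)},S^1]\to N_{k+1}\to0,
\end{equation}
where $N_{k+1}$ is the $p^{k+1}$-torsion subgroup of $\pi_{-1}S$. Theorem \ref{main} contains both assertions, and shows in addition that $N_{k+1}=0$.

\subsection{The determinant sphere}\label{def_section}

We use the definition of \cite{wes}. Let $E$ be Morava $E$-theory for the Honda formal group $\Gamma_n$ over $\F_{p^n}$. It is acted on by $\G_n=\bS_n\rtimes\Gal(\F_{p^n}/\F_p)$, where $\bS_n=\Aut(\Gamma_n)$. The determinant $\det:\bS_n\to\Z_p^\times$ extends to a surjection $\detpm:\G_n\to\Z_p^\times$ taking the value $(-1)^{n-1}$ on the Frobenius.

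Let $R$ be the Devinatz-Hopkins homotopy fixed point spectrum of $E$ for the kernel of $\detpm$. It comes with a ring map $\iota:R\to E$ and ring automorphisms $\psi^a$, for $a\in\Z_p^\times$, such that
$$\iota\circ\psi^{\detpm(h)}=h\circ\iota\qquad(h\in\G_n).$$
Take $g=\zeta(1+p)$, with $\zeta\in\Z_p^\times$ of order $p-1$. Then $\Sdet:=\hofib(\psi^g-g:R\to R)$.

\subsection{A fixed point in place of a Snaith theorem}

As at height one, there is an evident class in $[\Sdet^{\otimes\ell(p-1)},S^1]$ which is killed by $p^{k+1}$. The difficulty is to bound its order from below. Westerland does this by splitting $\Z_p$ equivariantly off $\pi_0R$. To that end he identifies $R$ with a localisation of $\Sigma^\infty K(\Z_p,n+1)_+$, using the Ravenel-Wilson computations and $E_\infty$ obstruction theory. He then develops a theory of orientations, by way of Thom spectra and cannibalistic classes, in which $R$ has a universal property.

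Our observation is that nothing need be known about $\pi_0R$. It is enough to have one element $h\in\bS_n$ of determinant $g$ and one point of Lubin-Tate space which $h$ fixes. The canonical lift of $\Gamma_n$ is such a point, and evaluation there gives an $e$-invariant which detects the class. For large primes, the centre of $\G_n$ reduces the calculation of the whole group to that of the invariants in $E_0/p^{k+1}$. We neither use nor reprove the Snaith and redshift theorems of \cite{wes}.

\subsection{Earlier work}

Proposition \ref{powers} is known. The Morava module of $\Sdet$ appears in \cite{ghmr,bbgs}, and the treatment of its powers as homotopy fibres follows \cite[\S3.6]{wes} and, at height one, \cite{hms}. The cyclic subgroup we exhibit is Westerland's, and the standard sparseness argument of Proposition \ref{sparse} is also used by him. He uses the quotient $E/(u_1,\dots,u_{n-1})$ as well, but obtains equivariance from his universal property. Lemma \ref{invariants} is folklore associated with Hopkins; compare \cite[\S1]{bg}. We include proofs of all of these.

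Later work gives other constructions of $\Sdet$ \cite{bbgs} and of $R$ \cite{csy}. Barthel, Schlank, Stapleton and Weinstein use power operations to construct a $\G_n$-equivariant additive retraction of the Lubin-Tate ring onto the Witt vectors \cite[Proposition 2.5.1]{bssw}. Such a retraction could take the place of Lemma \ref{lift}; we avoid it by asking for equivariance under a single element only.

\section{Recollections}

We list the standard results to be used. All maps of spectra are taken up to homotopy. The ring map $\Z_p\to\pi_0S$ makes composition of maps of $K(n)$-local spectra $\Z_p$-bilinear.

\subsection{Lubin-Tate theory}

Write $\W=\W(\F_{p^n})$, so that $E_*=\W[[u_1,\dots,u_{n-1}]][u^{\pm1}]$ with $|u|=-2$. Let $\m$ be the maximal ideal of $E_0$.

Over an algebraically closed field of characteristic $p$, the endomorphism ring of a formal group of finite height $r$ is free of rank $r^2$ over $\Z_p$ \cite[\S A2.2]{green}. For $\Gamma_n$, this ring $\OO_n$ is defined over $\F_{p^n}$ and contains $\W$. We have $\bS_n=\OO_n^\times$, and $\det$ restricts to the norm on $\W^\times$.

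The group $\bS_n$ acts $\W$-linearly on $E_*$. An element $z\in\Z_p^\times$ is central in $\G_n$, has determinant $z^n$, fixes $E_0$, and multiplies $u$ by $z$. For $1\leq r\leq n-1$, the ideal $I_r=(p,u_1,\dots,u_{r-1})$ is invariant, and $v_r=u_ru^{1-p^r}$ is invariant modulo $I_r$.

The ring $E_0$ classifies deformations of $\Gamma_n$, and $\bS_n$ acts by changing the identification of the special fibre with $\Gamma_n$ \cite{lt66}. Consequently:
\begin{itemize}
\item[(LT)] If $\epsilon:E_0\to A$ classifies a deformation $F$, and $h\in\bS_n$, then $\epsilon\circ h=\epsilon$ if and only if $h$ lifts to an automorphism of $F$.
\end{itemize}

\subsection{Descent}

The functor $E\otimes-$ detects equivalences of $K(n)$-local spectra \cite[\S8]{hs}. Write $\mu$ for the multiplication of a ring spectrum, $C(-,-)$ for continuous functions, and $H^*$ for continuous cohomology. The first two facts below are from Devinatz-Hopkins \cite[Theorems 1 and 2]{dh}; see \cite[\S2]{bbgs} for the form in which we state the first.
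\begin{itemize}
\item[(D1)] There is an $E_*$-linear isomorphism $\pi_*(E\otimes R)\cong C(\Z_p^\times,E_*)$, under which evaluation at $a$ is induced by $\mu\circ(1\otimes\iota\psi^a)$. In particular, $(\psi^gf)(a)=f(ga)$.
\item[(D2)] For any spectrum $Z$ there is a strongly convergent spectral sequence
$$H^s(\G_n,E^t(Z))\Longrightarrow[Z,\Sigma^{s+t}S].$$
\item[(D3)] If $n<p-1$, then $\G_n$ is a compact $p$-adic Lie group of dimension $n^2$ with no $p$-torsion. Its cohomology with pro-$p$ coefficients therefore vanishes above degree $n^2$ \cite{serre,morava}.
\end{itemize}
We will apply (D2) only when $E^*(Z)$ is free of rank one over $E_*$, in which case its topology is the $\m$-adic one.

\section{Powers of $\Sdet$ as homotopy fibres}

For $i\in\Z$, let $\delta_i:D_i\to R$ be the homotopy fibre of $\psi^g-g^i$, so that $D_1=\Sdet$. Put $e_i:=\iota\delta_i\in E^0(D_i)$.

\begin{prop}\label{powers}
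There is an equivalence $D_i\simeq\Sdet^{\otimes i}$; in particular $D_0\simeq S$. The $E_*$-module $E^*(D_i)$ is free on $e_i$, and $h(e_i)=\detpm(h)^i\,e_i$ for $h\in\G_n$.
\end{prop}

\begin{proof}
The non-negative powers of $g$ are dense in $\Z_p^\times$, so the kernel of $\psi^g-1$ on $C(\Z_p^\times,E_*)$ consists of the constants. This operator is also surjective. Given $\phi$, set $f(g^r)=\sum_{0\leq j<r}\phi(g^j)$. Modulo $\m^N$, the sequence $\phi(g^j)$ has period $(p-1)p^c$ for some $c$, so $f(g^r)$ has period $(p-1)p^{c+N}$. Hence $f$ extends continuously to $\Z_p^\times$, and $(\psi^g-1)f=\phi$.

Let $\tau$ be the invertible function $a\mapsto a^i$. Since $(\psi^g-g^i)(\tau f)=g^i\tau\cdot(\psi^g-1)f$, the operator $\psi^g-g^i$ is surjective with kernel $E_*\tau$. By (D1), $\pi_*(E\otimes D_i)=E_*\tau$. The $E$-linear extension $\overline{e}_i:E\otimes D_i\to E$ of $e_i$ induces evaluation at $1$, so it is an equivalence. By adjunction, $E^*(D_i)$ is free on $e_i$. The extension of $h\circ e_i$ induces evaluation at $\detpm(h)$, which sends $\tau$ to $\detpm(h)^i$. This gives the formula for the action.

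As $\psi^g$ is a ring map, the unit of $R$ and the product $\mu\circ(\delta_i\otimes\delta_j)$ lift to maps $S\to D_0$ and $D_i\otimes D_j\to D_{i+j}$. Tensor these with $E$, and follow them by $\overline{e}_0$ and $\overline{e}_{i+j}$ respectively. The results are the identity of $E$ and the equivalence $\overline{e}_i\otimes_E\overline{e}_j$. So both lifts are equivalences, and $D_i\simeq D_1^{\otimes i}$ for all $i\in\Z$.
\end{proof}

In particular, there is a cofibre sequence
$$R\xrightarrow{\ \psi^g-1\ }R\xrightarrow{\ \partial\ }S^1.$$

\section{The image of J at height $n$}

\subsection{A cyclic summand}

\begin{lem}\label{lift}
There exist $h\in\bS_n$ with $\det(h)=g$, and a $\W$-algebra map $\epsilon:E_0\to\W$ with $\epsilon\circ h=\epsilon$.
\end{lem}

\begin{proof}
Let $\epsilon$ classify the canonical lift of $\Gamma_n$, that is, the formal group law over $\W$ with logarithm $L(x)=\sum_{j\geq0}x^{p^{nj}}/p^j$. This is a Lubin-Tate formal $\W$-module: each $a\in\W\subseteq\OO_n$ lifts to the endomorphism $L^{-1}(aL(x))\in\W[[x]]$ (see \cite{lt65}, \cite[\S8]{haz}). By (LT), $\epsilon\circ h=\epsilon$ for every $h\in\W^\times$. Since $\W$ is unramified over $\Z_p$, the norm $\W^\times\to\Z_p^\times$ is onto, so we may choose $h$ of norm $g$.
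\end{proof}

\begin{thm}\label{summand}
Let $i=(p-1)p^km$ with $p\nmid m$. Then $\alpha:=\partial\circ\delta_i$ generates a direct summand of $[D_i,S^1]$ isomorphic to $\Z/p^{k+1}$.
\end{thm}

\begin{proof}
We have $(g^i-1)\alpha=\partial\circ(\psi^g-1)\circ\delta_i=0$, so $p^{k+1}\alpha=0$. It remains to find a homomorphism $[D_i,S^1]\to\Z/p^{k+1}$ sending $\alpha$ to $1$.

Take $h$ and $\epsilon$ from Lemma \ref{lift}, and let $J$ be the cofibre of $h-1:E\to E$. Since $\iota\circ(\psi^g-1)=(h-1)\circ\iota$, the map $\iota$ induces a map of cofibres $S^1\to J$. As $E^1(D_i)=0$, we obtain a homomorphism
$$[D_i,S^1]\longrightarrow[D_i,J]=\coker\bigl(h-1:E_0e_i\to E_0e_i\bigr)$$
which carries $\alpha$ to the class of $e_i$. For $x\in E_0$,
$$(h-1)(xe_i)=(g^ih(x)-x)\,e_i\qquad\mbox{and}\qquad\epsilon(g^ih(x)-x)=(g^i-1)\,\epsilon(x)\in p^{k+1}\W.$$
Thus $xe_i\mapsto\epsilon(x)$ defines a map from the cokernel to $\W/p^{k+1}$, sending $e_i$ to $1$. Finally, compose with a $\Z_p$-linear retraction of $\W$ onto $\Z_p$.
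\end{proof}

\subsection{Invariants in the Lubin-Tate ring}

The next lemma is needed only for the second part of Theorem \ref{main}. Its proof is the usual chromatic induction, started by counting endomorphisms, in the spirit of \cite{chai}.

\begin{lem}\label{invariants}
For every $j\geq1$, $(E_0/p^j)^{\G_n}=\Z/p^j$.
\end{lem}

\begin{proof}
It suffices to show that $(E_0/p)^{\bS_n}=\F_{p^n}$. For then $(E_0/p)^{\G_n}=\F_p$, and by left exactness $(E_0/p^j)^{\G_n}$ has at most $p^j$ elements, while it contains $\Z/p^j$.

There is nothing to prove if $n=1$. For $n\geq2$, we show by descending induction on $r=n-1,\dots,1$ that \emph{every $\bS_n$-invariant element of degree $\leq0$ in the graded domain $E_*/I_r$ lies in $\F_{p^n}$}. Suppose that $x$ is a counterexample, of degree $-2d$. If $d=0$, subtract a constant so that $x$ has constant term zero.

Suppose first that $r=n-1$, and let $A=E_0/I_{r}=\F_{p^n}[[u_{r}]]$. Then $f=x^{p^{r}-1}v_{r}^{\,d}$ is a nonzero invariant in the maximal ideal of $A$. So the domain $A$ is finite over the subring $\F_{p^n}[[f]]$, which $\bS_n$ fixes. Hence $u_r$ has a finite orbit, and an open subgroup of $\bS_n$ acts trivially on $A$. By (LT), this subgroup lifts to automorphisms of the deformation $F$ classified by $E_0\to A$. The image of $\End(F)\to\OO_n$ therefore has $\Z_p$-rank $n^2$. But $F$ has height $n-1$ over the fraction field of $A$, so $\End(F)$ has rank at most $(n-1)^2$. This is a contradiction.

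Now suppose that $r<n-1$. Write $x=v_r^by$, with $b\geq0$ and $y$ not divisible by $v_r$. Then $y$ is invariant, and its image in $E_*/I_{r+1}$ is nonzero, of degree $-2d-b(2p^r-2)\leq0$. By induction, this image is a nonzero constant. So $d=b=0$, and $x=y$ has nonzero constant term, again a contradiction.
\end{proof}

\subsection{Large primes}

Assume from now on that $n^2<2p-2$. Since $2p-2\leq(p-1)^2$, we have $n<p-1$. By Proposition \ref{powers}, an element $z\in\Z_p^\times$ acts on $E^{2r}(D_i)=E_0u^re_i$ as the scalar $z^{r+ni}$. A central element of a group acts trivially on its cohomology, so
\begin{equation}\label{centre}
(z^{r+ni}-1)\cdot H^*(\G_n,E^{2r}(D_i))=0 .
\end{equation}

\begin{prop}\label{sparse}
If $p-1$ divides $i$, then $[D_i,S^1]\cong H^1(\G_n,E^0(D_i))$.
\end{prop}

\begin{proof}
By (\ref{centre}) with $z=\zeta$, the group $H^s(\G_n,E^t(D_i))$ vanishes unless $2p-2$ divides $t$. By (D3), it also vanishes for $s\geq2p-2$. Hence the spectral sequence (D2) has no nonzero differentials, and only $(s,t)=(1,0)$ contributes to total degree one.
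\end{proof}

\begin{cor}\label{final}
Let $n^2<2p-2$, and let $i=(p-1)p^km$ with $p\nmid m$. Then $[D_i,S^1]\cong\Z/p^{k+1}$, and $\pi_{-1}S$ is torsion-free.
\end{cor}

\begin{proof}
Put $q=p^{k+1}$. For $M=E^0(D_i)$ or $M=E_0$, multiplication by $q$ gives an exact sequence
\begin{equation}\label{bockstein}
0\to M^{\G_n}/q\to(M/q)^{\G_n}\to H^1(\G_n,M)[q]\to0,
\end{equation}
where $[q]$ denotes the $q$-torsion subgroup. The middle terms for the two choices of $M$ are isomorphic. Indeed, the order of $(\Z/q)^\times$ divides $i$, so $\detpm(h)^i\equiv1\bmod q$ for all $h\in\G_n$. By Lemma \ref{invariants}, both middle terms are $\Z/q$.

Take $M=E^0(D_i)$. Since $p\nmid n$, the number $(1+p)^{ni}-1$ is a unit multiple of $q$. By (\ref{centre}), $q$ kills $H^*(\G_n,M)$. In particular $M^{\G_n}=0$, as $M$ is torsion-free. So (\ref{bockstein}) and Proposition \ref{sparse} give
$$[D_i,S^1]\cong H^1(\G_n,M)\cong(M/q)^{\G_n}\cong\Z/q.$$

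Now take $M=E_0$. By Proposition \ref{sparse} for $D_0\simeq S$, the last term of (\ref{bockstein}) is $(\pi_{-1}S)[q]=N_{k+1}$. The first map is onto, because the middle term is generated by $1$. So $N_{k+1}=0$, and the $\Z_p$-module $\pi_{-1}S$ is torsion-free.
\end{proof}

In view of Proposition \ref{powers}, Theorem \ref{summand} and Corollary \ref{final} prove Theorem \ref{main}. Under the identifications just made, Westerland's sequence (\ref{wes_seq}) is the sequence (\ref{bockstein}) for $M=E_0$.

\section{A question}

When $n^2\geq2p-2$, classes of higher filtration in (D2) may contribute to $[\Sdet^{\otimes\ell(p-1)},S^1]$, and the argument above does not determine the complement of the summand generated by $\alpha$. For which $n$, $p$ and $\ell$ is this complement nonzero?

\end{document}
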